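# Separable algebras in the Hecke category and the Klein–Elias–Hogancamp conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klein and Elias–Hogancamp conjectured that the indecomposable Soergel bimodule $B_d$ of every distinguished involution $d$ is a Frobenius algebra. We show that this fails already in $S_5$, and we determine all finite Coxeter groups for which it holds. The proof rests on a structure theorem for arbitrary separable algebras in the Hecke category. We also prove the weak form of the conjecture for infinite Coxeter groups. Finally we answer a question of Recio: in rank at least two, singular Soergel bimodules miss infinitely many objects of the 2-categorical idempotent completion of Soergel bimodules.

## 1. Introduction

Let $(W,S)$ be a Coxeter system with $S$ finite, and let $R$ be the polynomial ring of its realization over $\mathbb C$. Let $\mathcal B$ be the monoidal category of Soergel bimodules with degree zero maps. An *algebra* is a unital associative algebra object. It is *separable* if the multiplication $A\otimes_RA\to A$ has an $A$-bimodule section. It is *ring-indecomposable* if it is nonzero and not a product of two nonzero algebras. We write $w_J$ for the longest element of a finite standard parabolic subgroup $W_J$, and $\mathbf a$ for Lusztig's function.

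We address two problems.

**The Klein–Elias–Hogancamp (KEH) conjecture** ([K, Conjecture 5.2.3], [EH, §4]) asserts that $B_d(\mathbf a(d))$ is a graded Frobenius algebra in $\mathcal B$ for every distinguished involution $d$. The following was known.

- It holds for $d=w_J$.
- It holds for $S_4$, by Klein and Recio [R]. Recio also gave a sufficient condition for general $d$.
- For finite $W$ it holds in a cell subquotient of $\mathcal B$, by Mackaay, Mazorchuk, Miemietz, Tubbenhauer and Zhang [MMMTZ, §4.4]. For infinite $W$ this "weak KEH conjecture" is posed as an open problem by Mackaay, Miemietz and Vaz [MMV, Conjecture 8.11].

**Completeness.** Separable algebras define objects of the 2-categorical idempotent completion of $\mathcal B$, and equivalence of these objects is Morita equivalence in $\mathcal B$. Recio [R] proved that singular Soergel bimodules embed in this completion, with $R^J=R^{W_J}$ corresponding to the algebra $B_{w_J}(\ell(w_J))$. She asked whether they exhaust it. This was open even for $S_3$.

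### Results

Put $Q=\operatorname{Frac}R$ and
$$\operatorname{rk}_uB=\dim_Q\{b\in Q\otimes_RB: bf=u(f)b\text{ for all }f\in R\}.$$
Thus $\operatorname{rk}_uB_w=P_{u,w}(1)$, where $P_{u,w}$ is the Kazhdan–Lusztig polynomial. Cell orders follow [L1], so the identity $e$ is maximal.

**Theorem A.** Let $W$ be finite and let $A$ be a ring-indecomposable separable algebra in $\mathcal B$. There are $J\subseteq S$ and a function $m:W/W_J\to\mathbb Z_{\ge0}$, weakly decreasing in the Bruhat order, such that:

1. $A\cong\operatorname{End}_{R^J}(M)$ for a graded $(R,R^J)$-bimodule $M$ that is free of finite rank on each side.
2. $\operatorname{rk}_uA=\sum_{y\in W/W_J}m(y)\,m(uy)$ for all $u\in W$.
3. Every summand $B_z(k)$ of $A$ has $z\le_{LR}w_J$, and at least one has $z\sim_{LR}w_J$.

**Theorem B.** Let $W$ be finite.

1. If some shift of $B_d$ is an algebra, then $d$ is distinguished, and there are $J\subseteq S$ and $x\in W$ with
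$$d=xw_Jx^{-1},\qquad \ell(d)=\ell(w_J)+2\ell(x),\qquad d\sim_{LR}w_J.$$
Moreover $P_{e,d}(1)>\deg P_{e,d}$.
2. The KEH conjecture holds for $W$ if and only if every irreducible component of $W$ has rank at most $2$ or type $A_3$.

For example, $d=45312\in S_5$ has $P_{e,d}=1+q^2$. So no shift of $B_d$ is an algebra at all.

The next theorem says what survives of the conjecture. Let $\mathcal B_a$ be the monoidal quotient of $\mathcal B$ by the maps that factor through sums of objects $B_z(k)$ with $\mathbf a(z)>a$. Let $\mathsf t_x$ denote the basis of Lusztig's asymptotic ring.

**Theorem C.** Let $d$ be distinguished and $a=\mathbf a(d)$.

1. For any $W$ with bounded $\mathbf a$-function, $B_d(a)$ is a separable graded Frobenius algebra in $\mathcal B_a$.
2. Let $W$ be finite. There is a separable algebra in $\mathcal B$ of the form $B_d(a)\oplus B'$, with $B'$ vanishing in $\mathcal B_a$, if and only if $\mathsf t_d=\mathsf t_x\mathsf t_{x^{-1}}$ for some $J$ and some $x\sim_Lw_J$. In type $A$ this always holds.

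The cell subquotients of [MMV] are full subcategories of quotients of $\mathcal B_a$, so (1) gives the weak KEH conjecture. The boundedness hypothesis always holds, by Chen–Hu [CH].

**Theorem D.** For every Coxeter system with $|S|\ge2$, there are infinitely many pairwise Morita inequivalent ring-indecomposable separable algebras in $\mathcal B$ that are not equivalent to any object $R^J$. One of them has underlying bimodule
$$R\oplus\bigoplus_{(s,t)\in S^2,\ s\ne t}B_{st}.$$
Hence singular Soergel bimodules are not 2-idempotent complete, even after adjoining direct sums of objects.

So for finite $W$ every ring-indecomposable separable algebra splits over one of the rings $R^J$, but the bimodule that splits it need not be a singular Soergel bimodule. We do not classify these bimodules. We also do not claim that the conditions of Theorem B(1) are sufficient for an individual $d$.

## 2. Background

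We complexify a reflection faithful real realization as in [EW2, §2], and call the result $\mathfrak h$. The permutation representation of $S_n$ is allowed. Our nonexistence results imply the same results over $\mathbb R$.

Linear forms have degree $2$, and $B(k)^i=B^{i+k}$. We write $BB'=B\otimes_RB'$, and $\operatorname{Hom}^\bullet$ for maps of all degrees. The bimodule $R_w$ is $R$ with its right action twisted by $w$. In the Hecke algebra, $[B_w]=b_w$, $[B(1)]=v[B]$ and $b_s=H_s+v$.

Finitely generated graded bimodules satisfy the Krull–Schmidt theorem. We use the following results of Soergel [S] and Elias–Williamson [EW1, EW2].

**(S1)** Objects of $\mathcal B$ are free on each side. The bimodule $B^*=\operatorname{Hom}_{-R}(B,R)$ is a two-sided dual of $B$, and $B_w^*\cong B_{w^{-1}}$.

**(S2)** For $k\le0$ we have $\operatorname{Hom}(B_x,B_y(k))=0$, except that $\operatorname{End}(B_x)=\mathbb C$. The modules $\operatorname{Hom}^\bullet(B,B')$ are free over $R$. The graded rank of $\operatorname{Hom}^\bullet(B,R)$ is the coefficient of $H_e$ in $[B]$. In particular $\operatorname{Hom}^\bullet(B_w,R)$ and $\operatorname{Hom}^\bullet(R,B_w)$ begin in degree $\Delta(w)=\ell(w)-2\deg P_{e,w}$.

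**(S3)** (Relative hard Lefschetz.) The multiplicity space $V^i_z(B)$ of $B_z(-i)$ in $B$ is an additive functor of $B$. Let $\lambda$ be multiplication by a dominant regular linear form in the middle of $B_xB_y$. Then $\lambda^i:V_z^{-i}(B_xB_y)\to V_z^i(B_xB_y)$ is an isomorphism for all $i\ge0$.

Write $b_xb_y=\sum_z h_{x,y,z}b_z$. Each $h_{x,y,z}$ is invariant under $v\mapsto v^{-1}$ and has degree at most $\mathbf a(z)$. Its coefficient of $v^{\mathbf a(z)}$ is the coefficient of $\mathsf t_z$ in $\mathsf t_x\mathsf t_y$. When $\mathbf a$ is bounded, Lusztig's properties P1–P15 hold [L1, Chapters 13–15, 18]. We use these standard consequences.

- $\mathbf a\le\Delta$. The elements $d$ with equality are the distinguished involutions, and they satisfy $\mathsf t_d^2=\mathsf t_d$.
- If $z\le_{LR}w$ then $\mathbf a(z)\ge\mathbf a(w)$, with equality exactly when $z\sim_{LR}w$. The same holds for $\le_L$.
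- $\mathbf a$ is compatible with standard parabolic subgroups, and $\mathbf a(w_J)=\ell(w_J)$.
- Every $\mathsf t_z$ occurring in $\mathsf t_x\mathsf t_{y^{-1}}$ has $z\sim_{LR}x$. The coefficients of distinguished elements in this product sum to $1$ if $x=y$, and to $0$ otherwise.
- The left cell of $x$ contains a distinguished involution $d$, and $\mathsf t_d$ occurs in $\mathsf t_{x^{-1}}\mathsf t_x$.

## 3. Automatic separability and the weak conjecture

In this section $\mathbf a$ is bounded. Let $d$ be distinguished, and put $a=\mathbf a(d)$ and $A=B_d(a)$.

In $\mathcal B_a$, the object $B_dB_d$ is a sum of objects $B_z(k)$ with $\mathbf a(z)=a$ and $|k|\le a$. Since $\mathsf t_d^2=\mathsf t_d$, each of the shifts $k=a$ and $k=-a$ occurs exactly once, and there $z=d$. Now use $\Delta(z)\ge a$ and (S2). In $\mathcal B_a$, the coevaluation $R\to B_dB_d$ and the evaluation $B_dB_d\to R$ factor through maps
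$$\eta:R\to B_d(a),\qquad \varepsilon:B_d(-a)\to R.$$
Both maps are nonzero in $\mathcal B_a$, by the zigzag identities. We choose lifts to $\mathcal B$.

**Proposition 3.1.**

1. If $B_w(k)$ is an algebra in $\mathcal B$, then $w$ is distinguished and $k=\mathbf a(w)$.
2. Every algebra structure on $A$, in $\mathcal B$ or in $\mathcal B_a$, is graded Frobenius and separable.

*Proof.* (1) The unit is nonzero, so $k\ge\Delta(w)$. The multiplication is split surjective, so $B_w(-k)$ is a summand of $B_wB_w$ and $k\le\mathbf a(w)$. Now use $\mathbf a\le\Delta$.

(2) View the multiplication as a split surjection $\mu:B_dB_d\to B_d(-a)$. Then $\varepsilon\mu$ is a nonzero element of $\operatorname{Hom}(B_dB_d,R)\cong\operatorname{End}(B_d)=\mathbb C$, so it is a perfect pairing. Hence $A$ is Frobenius with counit $\varepsilon$. Its comultiplication $\delta:B_d(a)\to B_dB_d$ is an $A$-bimodule map, and is split injective by the counit axiom.

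If we work in $\mathcal B_a$, lift $\mu$ and $\delta$ to $\mathcal B$. They remain split, because $\operatorname{End}(B_d)=\mathbb C$ in both categories. The spaces $V_d^{\pm a}(B_dB_d)$ are one-dimensional. So $\delta$ induces an isomorphism on $V^{-a}_d$, and $\mu$ induces one on $V_d^a$. By (S3), $\mu\lambda^a\delta$ is a nonzero scalar. Since $\lambda$ is an $A$-bimodule map, a multiple of $\lambda^a\delta$ is the required section. ∎

This use of relative hard Lefschetz is modelled on [EW2, §5].

**Proof of Theorem C(1).** Work in $\mathcal B_a$. If $\mathbf a(z)=a$, all nonzero summands of $B_z(k)A$ have shift at least $k$. By induction, $A^{\otimes r}$ is therefore the sum of one copy of $A$ and of objects $B_z(k)$ with $k>a$. By (S2),
$$\dim\operatorname{Hom}(A^{\otimes r},A)=1\qquad(r\ge1).$$

Let $\mu$ span this space for $r=2$. The coevaluation factors through $\eta$, so the zigzag identities show that $\eta\otimes1_A$ and $1_A\otimes\eta$ are split injective. Their retractions are multiples of $\mu$. Thus $\mu(\eta\otimes1)=c$ and $\mu(1\otimes\eta)=c'$ are nonzero scalars.

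From $c\eta=\mu(\eta\otimes\eta)=c'\eta$ we get $c=c'$. Rescale $\mu$ so that $c=1$. The maps $\mu(\mu\otimes1)$ and $\mu(1\otimes\mu)$ lie in a one-dimensional space, and both give $1_A$ when composed with $\eta\otimes\eta\otimes1$. So they are equal. Now apply Proposition 3.1(2). ∎

## 4. The structure of separable algebras

In this section $W$ is finite and $A$ is a ring-indecomposable separable algebra. Thus $A$ is a graded ring containing $R$, and $R^W$ is central in it.

We attach to $A$ a finite $W$-set $X$ of generic simple modules. A Cartan matrix argument shows that $A$-modules in $\mathcal B$ separate the points of $X$. An inequality along each reflecting hyperplane then forces $X\cong W/W_J$.

Let $\mathcal M$ be the category of graded $(R,A)$-bimodules whose underlying $R$-bimodule lies in $\mathcal B$. Tensoring with a section of the multiplication gives the following.

**(∗)** For every right $A$-module $N$, the action $N\otimes_RA\to N$ has an $A$-linear section that is natural in $N$.

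So every indecomposable object of $\mathcal M$ is a summand of some $B_w(k)A$. Hence there are finitely many up to shift, say $N_1,\dots,N_r$. Also $\operatorname{Hom}^\bullet_{\mathcal M}(N,N')$ is a graded summand of $\operatorname{Hom}^\bullet_{\mathcal B}(N,N')$, so it is free over $R$, acting on the left.

### 4.1 The Cartan matrix

**Lemma 4.1.** The matrix $C_{ij}=\operatorname{rank}_R\operatorname{Hom}^\bullet_{\mathcal M}(N_i,N_j)$ is invertible over $\mathbb Z$.

*Proof.* Let $\overline{\mathcal M}$ have the objects of $\mathcal M$ and the morphism spaces $\mathbb C\otimes_R\operatorname{Hom}^\bullet$. Define $\overline{\mathcal B}$ in the same way. By a module we mean a contravariant linear functor to finite-dimensional vector spaces.

Modules over $\overline{\mathcal M}$ are modules over the finite-dimensional algebra $\operatorname{End}_{\overline{\mathcal M}}(\bigoplus N_i)$. In this algebra the homogeneous non-isomorphisms $N_i\to N_j$ are nilpotent, and they span an ideal with quotient $\mathbb C^r$. That ideal is therefore the radical, and $C$ is the Cartan matrix. It suffices to show that the global dimension is finite.

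First consider $\overline{\mathcal B}$. The bimodule $B_w$ has a support filtration whose top quotient is a shift of $R_w$ and whose other subquotients are sums of shifts of $R_u$ with $u<w$. By Soergel's Hom formula [S, Theorem 5.15], each $\operatorname{Hom}^\bullet(B_z,-)$ is exact on this filtration, and $\operatorname{Hom}^\bullet(B_z,R_w)$ is free of rank $P_{w,z}(1)$.

So the modules $D_w=\mathbb C\otimes_R\operatorname{Hom}^\bullet(-,R_w)$ have finite projective dimension, by induction on $\ell(w)$. Their composition multiplicities $P_{w,z}(1)$ form a unitriangular matrix. By descending induction, the simple modules also have finite projective dimension.

Now let $F=-\otimes_RA:\mathcal B\to\mathcal M$, and let $U$ be the forgetful functor. It has the right adjoint $B\mapsto\operatorname{Hom}_{-R}(A,B)$, which lies in $\mathcal M$ because its underlying bimodule is $BA^*$. These functors are $R$-linear, so they descend to the barred categories. Precomposition with $U$ is exact, and it preserves representable functors because $U$ has a right adjoint.

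Let $\Phi$ be an $\overline{\mathcal M}$-module. The $\overline{\mathcal B}$-module $\Phi F$ has finite projective dimension, hence so does $\Phi FU$. By (∗), $\Phi$ is a summand of $\Phi FU$. ∎

### 4.2 The generic fibre

Put $K=Q^W$, and let a subscript $K$ denote $K\otimes_{R^W}-$. So $R_K=Q$. Modules over $\Lambda=Q\otimes_KA_K^{\mathrm{op}}$ are the $(Q,A_K)$-bimodules on which $K$ is central.

The ring $Q\otimes_KQ$ is semisimple. By (∗), every $\Lambda$-module is a summand of a module induced from it. Hence $\Lambda$ is semisimple, and so is $A_K$.

Let $L_y$ ($y\in X$) be the simple $\Lambda$-modules. For $N\in\mathcal M$, let $n_N(y)$ be the multiplicity of $L_y$ in $N_K$.

**Lemma 4.2.** The functions $n_{N_1},\dots,n_{N_r}$ form a basis of $\mathbb Z^X$, and $\operatorname{End}(L_y)=Q$ for every $y$.

*Proof.* Put $c_y=\dim_Q\operatorname{End}(L_y)$, and give $\mathbb Z^X$ the form $\langle f,g\rangle=\sum_yc_yf(y)g(y)$. By localization, $C$ is the Gram matrix of the $n_{N_i}$. By Lemma 4.1 they are independent, and their span $\Gamma$ satisfies $\mathbb Z^X=\Gamma\oplus\Gamma^\perp$.

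Write a coordinate vector as $1_x=f+g$ with $f\in\Gamma$ and $g\in\Gamma^\perp$. Two integers with sum $0$ or $1$ have nonpositive product. So $\langle f,g\rangle=0$ forces $f(y)g(y)=0$ for all $y$. Hence $f=0$ or $g=0$.

The object $R\otimes_{R^W}A$ is a shift of $B_{w_0}A$, so it lies in $\mathcal M$. It localizes to the regular $\Lambda$-module, which contains every $L_x$. Thus $1_x\notin\Gamma^\perp$, and $\Gamma=\mathbb Z^X$. Taking determinants gives $\prod_y c_y=1$. ∎

The centre of $\Lambda$ is therefore $Q\otimes_KZ(A_K)=Q^X$. The Galois group $W$ acts on the first factor and permutes $X$. Taking invariants gives
$$Z(A_K)=\{z:X\to Q\mid z(wy)=w(z(y))\}.$$
Here $z$ acts on $L_y$ as left multiplication by $z(y)$. Let $Z$ be the subring of functions with values in $R$. It is the integral closure of $R^W$ in $Z(A_K)$.

**Lemma 4.3.** The centre of $A$ is $Z$. The action of $W$ on $X$ is transitive, and evaluation at $y$ is a graded isomorphism $Z\cong R^{\operatorname{Stab}(y)}$.

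*Proof.* The ring $A$ is finite over $R^W$, so $Z(A)\subseteq Z$.

Let $\mathfrak p\subset R^W$ be a prime of height one. Then $R_{\mathfrak p}$ is a Dedekind domain. A right ideal of $A_{\mathfrak p}$ is finitely generated and torsion-free over $R_{\mathfrak p}$, hence projective over $R_{\mathfrak p}$. By (∗) it is projective over $A_{\mathfrak p}$. So $A_{\mathfrak p}$ is a hereditary order.

A hereditary order over a discrete valuation ring, in a separable algebra, contains all integral central elements ([Ha]; see [Re, §40]). Thus $Z\subseteq A_{\mathfrak p}$. As $A$ is free over $R^W$, we have $A=\bigcap_{\mathfrak p}A_{\mathfrak p}$, so $Z\subseteq A$.

The characteristic function of an orbit is now a central idempotent of $A$. This gives transitivity, and then evaluation is an isomorphism. The grading group $\mathbb C^\times$ acts on the finite set of $R^W$-algebra maps $Z\to R$. It must act trivially, so evaluation is graded. ∎

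### 4.3 An inequality along each hyperplane

Fix a reflection $t$, and let $\mathcal O$ be the localization of $R$ at the prime $(\alpha_t)$. The local analysis in the next proof is due to Soergel [S, §6].

**Lemma 4.4.** Let $B\in\mathcal B$, and let $Y$ be a bimodule summand of $\mathcal O\otimes_RB$. If $w<tw$, then $\operatorname{rk}_wY\ge\operatorname{rk}_{tw}Y$.

*Proof.* Put $\mathcal O_u=\mathcal O\otimes_RR_u$ and
$$\mathcal O'_u=\mathcal O\otimes_{\mathcal O^t}\mathcal O_u\cong\{(f,g)\in\mathcal O_u\oplus\mathcal O_{tu}:f\equiv g\bmod\alpha_t\}.$$
Call a bimodule *good* if it is a finite sum of bimodules $\mathcal O_u$ with $u<tu$ and $\mathcal O_u'$ with $u$ arbitrary. Good bimodules satisfy the inequality. The listed bimodules have local endomorphism rings, so summands of good bimodules are good.

Let $s\in S$. If $us=tu$, then $\mathcal O_uB_s\cong\mathcal O'_u$. Otherwise $u(\alpha_s)$ is a unit of $\mathcal O$, so $\mathcal O_uB_s\cong\mathcal O_u\oplus\mathcal O_{us}$. In this case $u<tu$ implies $us<tus$. Applying $\mathcal O\otimes_{\mathcal O^t}-$ shows that $\mathcal O'_uB_s$ is always good.

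Since $\mathcal O_e$ is good, induction on Bott–Samelson bimodules finishes the proof. ∎

For $N,N'\in\mathcal M$, consider the $R$-bimodule $B=\operatorname{Hom}_{-A}(N',N)$. By (∗) it is a summand of $NN'^*$, and hence of $NAN'^*$. In particular $B\in\mathcal B$. The ring $Z$ acts on $B$ by bimodule maps.

Put $n=n_N$ and $n'=n_{N'}$. Then $B_K=\bigoplus_{w,y}B^{w,y}$, where $B^{w,y}$ consists of the maps that are $w$-semilinear over $Q$ and land in the $L_y$-isotypic part of $N_K$. Comparing central characters shows that a nonzero $w$-semilinear map $L_{y'}\to L_y$ exists exactly when $y=wy'$. By Lemma 4.2,
$$\dim_QB^{w,y}=n(y)\,n'(w^{-1}y).\tag{4.1}$$
An element $z\in Z$ acts on $B^{w,y}$ by $z(y)$.

**Lemma 4.5.** If $w<tw$ and $y\in X$, then
$$\bigl(n(y)-n(ty)\bigr)\bigl(n'(w^{-1}y)-n'(w^{-1}ty)\bigr)\ge0.$$

*Proof.* We may assume $ty\ne y$.

Suppose that $z(y)\equiv z(uy)\bmod\alpha_t$ for all $z\in Z$. Choose $p\in\mathfrak h$ with stabilizer $\{e,t\}$, and put $G=\operatorname{Stab}(y)$. Every element of $R^G$ takes the same value at $p$ and at $u^{-1}p$. Hence $u^{-1}p\in Gp$, which gives $uy\in\{y,ty\}$. The same holds with $ty$ in place of $y$.

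Let $I_x$ be the kernel of the evaluation map $\mathcal O\otimes_{\mathbb C}Z\to\mathcal O$ at $x\in X$. We have just shown that $I_y$ and $I_{ty}$ are comaximal with all the other $I_x$. By the Chinese remainder theorem, $\mathcal O\otimes_RB$ has a summand $Y$ with
$$Q\otimes_{\mathcal O} Y=\bigoplus_u\bigl(B^{u,y}\oplus B^{u,ty}\bigr).$$
By (4.1), the product in the statement equals $\operatorname{rk}_wY-\operatorname{rk}_{tw}Y$. Apply Lemma 4.4. ∎

### 4.4 Proof of Theorem A

By Lemma 4.2, a suitable direct sum $N$ of the $N_i$ has $n=n_N$ injective on $X$. Let $y_0$ be the point where $n$ is largest, and let $G$ be its stabilizer.

For every $N'\in\mathcal M$ and every reflection $t$ we claim that
$$u<ut\quad\Longrightarrow\quad n_{N'}(uy_0)\ge n_{N'}(uty_0).$$
This is trivial if $t\in G$. Otherwise $n(y_0)>n(ty_0)$, and the claim is Lemma 4.5 with $y=y_0$ and $w=u^{-1}$. So $u\mapsto n_{N'}(uy_0)$ is weakly decreasing in the Bruhat order.

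Take $N'=N$. If $u\le g\in G$, then $n(uy_0)\ge n(y_0)$, so $u\in G$. A subgroup that is closed downwards in the Bruhat order is generated by simple reflections. Thus $G=W_J$ for some $J$, and
$$X=W/W_J,\qquad Z\cong R^J.$$

**Part (2).** Put $m=n_A$, which is weakly decreasing by the claim. Apply (4.1) with $N=N'=A$.

**Part (1).** Let $p\in A$ be a primitive idempotent of degree zero. The object $T=R\otimes_{R^W}pA$ lies in $\mathcal M$. The graded $A$-module $\mathbb C\otimes_RT$ has the same simple top as $pA$. Hence $T$ is indecomposable and determines $pA$.

The function $n_T$ is $W$-invariant, hence constant. A basis of $\mathbb Z^X$ contains at most one constant function, and its value is $\pm1$. By Lemma 4.2, $pA$ is therefore the only indecomposable graded projective $A$-module up to shift, and $n_T=1$.

It follows that $pAp$ has rank $|X|$ over $R^W$. It contains $Z$, which has the same rank and is integrally closed. So $pAp=Z$. Thus $A$ is a graded matrix algebra over $Z$, namely $A=\operatorname{End}_Z(M)$ with $M=Ap$ free over $Z$. As a left $R$-module $M$ is a graded summand of $A$, so it is free.

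**Part (3).** Work in $\mathbb QW$, that is, at $v=1$. Put $\tilde n=\sum_un(uW_J)\,u$, and let $\flat$ be the anti-involution $u\mapsto u^{-1}$. By (4.1),
$$[\operatorname{Hom}_{-A}(N',N)]=\frac{\tilde n_N\,\tilde n_{N'}^{\flat}}{|W_J|}.\tag{4.2}$$

Taking $N=N'=A$ shows that $[A]$ lies in the ideal generated by $b_{w_J}$. So every summand $B_z(k)$ of $A$ has $z\le_{LR}w_J$.

Conversely, by Lemma 4.2 the classes (4.2) span a space that contains $b_{w_J}$. They are classes of summands of bimodules $NAN'^*$. So $w_J\le_{LR}z$ for some summand $B_z(k)$ of $A$. ∎

## 5. Proof of Theorem B

**Part (1).** By Proposition 3.1, $d$ is distinguished and the algebra is separable. It is ring-indecomposable because $B_d$ is indecomposable. Theorem A gives $d\sim_{LR}w_J$ and
$$P_{u,d}(1)=\sum_ym(y)\,m(uy).\tag{5.1}$$

Since $P_{d,d}=1$, there is exactly one $y$ with $m(y)m(dy)\ne0$. Since $d^2=e$, uniqueness gives $dy=y$. Write $y=xW_J$ with $x$ minimal in its coset. Then $d=xhx^{-1}$ for some $h\in W_J$.

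The set $\{pq:p\le xw_J,\ q\le x^{-1}\}$ contains $d$. It has a greatest element $z$, the Demazure product. This element has the form $z=xw_Jq$ with $q\le x^{-1}$ and $\ell(z)=\ell(xw_J)+\ell(q)$.

We have $z\cdot q^{-1}W_J=y$, and $m(q^{-1}W_J)>0$ by monotonicity. So (5.1) gives $z\le d$, and therefore $z=d$. Then $q^{-1}W_J=xW_J$, and minimality of $x$ forces $q=x^{-1}$. This proves the factorization.

Finally, $\Delta(d)=\mathbf a(d)=\ell(w_J)$ gives $\deg P_{e,d}=\ell(x)$. The suffixes of a reduced word for $x$ give $\ell(x)+1$ distinct cosets on which $m$ is positive. Hence $P_{e,d}(1)=\sum_ym(y)^2>\ell(x)$.

**Part (2), positive cases.** In rank at most $2$, every distinguished involution is some $w_J$. In type $A_3$ there are two more, with classes $b_2b_{13}b_2$ and $b_3b_{121}b_3$ [R].

So in any product of these types, each distinguished involution satisfies $b_d=b_xb_{w_J}b_{x^{-1}}$ for some $x$ and $J$. Then $B_d(\ell(w_J))$ is the algebra of right $R^J$-linear endomorphisms of $B_x$. It is Frobenius by Proposition 3.1.

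**Part (2), negative cases.** Every other finite Coxeter group has a standard parabolic subgroup of type $A_4$, $B_3$, $D_4$ or $H_3$. A distinguished involution of such a subgroup is distinguished in $W$, and its Soergel bimodule is the same for the restricted realization. So it suffices to treat these four types.

We use two classical facts. Kazhdan–Lusztig polynomials compute local intersection cohomology of Schubert varieties [KL]. At the vertex of the cone over a smooth four-dimensional quadric, this is the primitive cohomology of the quadric, with Poincaré polynomial $1+q^2$.

*Type $A_4$.* All involutions of $S_5$ are distinguished. Take $d=45312$. Relative to a fixed flag $F$, its Schubert variety consists of the flags $F'$ with $F_1'\subset F_4$ and $F_1\subset F_4'$. It maps smoothly to the variety of such pairs $F_1'\subset F_4'$. Near $(F_1,F_4)$ the latter is the cone $\sum_{i=1}^3\xi_i\zeta_i=0$. So $P_{e,d}=1+q^2$, which violates (1).

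*Type $B_3$.* Let $s_0,s_1,s_2$ be the generators, with $m_{s_0s_1}=4$ and $m_{s_1s_2}=3$. Take
$$d=w_0s_0=s_1s_2\,w_{\{s_0,s_1\}}\,s_2s_1,$$
which has length $8$. Its Schubert variety is the preimage of the Schubert divisor in the spinor variety $OG(3,7)$, a smooth six-dimensional quadric. That divisor is the tangent hyperplane section at the base point, so it is a cone over a smooth four-dimensional quadric.

Hence $P_{e,d}=1+q^2$ and $\Delta(d)=4$. The displayed factorization is reduced, so $\mathbf a(d)\ge4$. Thus $d$ is distinguished, and it violates (1).

*Types $D_4$ and $H_3$.* The nonidentity elements with a unique reduced word form a two-sided cell $\mathbf c$ [L2]. So $w_0\mathbf c$ is also a two-sided cell. By (1), it suffices to show that it contains no $w_J$.

Suppose that $w_0w_J\in\mathbf c$. Then $J\ne S$, and the minimal representatives of $W/W_J$ are the suffixes of a single word. Therefore
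$$[W:W_J]=\ell(w_0)-\ell(w_J)+1.$$
In $D_4$ the right side is at most $13$. This forces $W_J$ to have type $A_3$, and the equation reads $8=7$. In $H_3$ the right side is at most $16$. This forces type $I_2(5)$, and the equation reads $12=11$. ∎

**Remark.** The example in $S_5$ also fails a cruder count. The polynomial $P_{u,45312}$ equals $1$ for $72$ elements $u$ and $1+q^2$ for $6$, so $\sum_uP_{u,d}(1)=84$. Equation (5.1) gives $\sum m(y)^2=2$, hence $\sum m(y)=2$. Summing (5.1) over $u$ then gives $84=4|W_J|$. But $21$ does not divide $120$.

## 6. Proof of Theorem C(2)

For a graded $(R,R^J)$-bimodule $M$, free of finite rank over $R^J$, put $M^*=\operatorname{Hom}_{-R^J}(M,R^J)$.

**Lemma 6.1.** If a shift of $R^J$ is a bimodule summand of $M^*\otimes_RM$, then the algebra $\operatorname{End}_{R^J}(M)=M\otimes_{R^J}M^*$ is separable.

*Proof.* Every bimodule map $M^*\otimes_RM\to R^J$ has the form $\mathrm{ev}\circ(f\otimes1)$ for a bimodule endomorphism $f$ of $M^*$. So $\mathrm{ev}$ has a section, and the degree zero component of that section is again one. The multiplication is $1\otimes\mathrm{ev}\otimes1$. ∎

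Let $\ell(w_J)=a$ and $x,y\sim_Lw_J$. By [W], $B_x\cong M_x\otimes_{R^J}R$ for a singular Soergel bimodule $M_x$. Therefore
$$B_xB_{y^{-1}}\cong\bigoplus_{u\in W_J}(M_x\otimes_{R^J}M_y^*)(-2\ell(u)).$$
So $M_x\otimes_{R^J}M_y^*\in\mathcal B$. The shifts on the right range from $0$ to $-2a$. If $\mathbf a(z)=a$, the exponents of $h_{x,y^{-1},z}$ lie in $[-a,a]$. Hence in $\mathcal B_a$,
$$M_x\otimes_{R^J}M_y^*\cong\bigoplus_zB_z(a)^{\oplus\gamma_z},\qquad\text{where }\mathsf t_x\mathsf t_{y^{-1}}=\sum_z\gamma_z\mathsf t_z.\tag{6.1}$$

**Sufficiency.** Suppose that $\mathsf t_x\mathsf t_{x^{-1}}=\mathsf t_d$ with $x\sim_Lw_J$. Then $\ell(w_J)=a$, and $\operatorname{End}_{R^J}(M_x)$ has the required form by (6.1).

Since $\mathsf t_{w_J}$ occurs in $\mathsf t_{x^{-1}}\mathsf t_x$, a shift of $R\otimes_{R^J}R$ is a summand of
$$B_x^*B_x=R\otimes_{R^J}(M_x^*\otimes_RM_x)\otimes_{R^J}R.$$
Restrict to $R^J$-bimodules. By Krull–Schmidt, a shift of $R^J$ is a summand of $M_x^*\otimes_RM_x$. Lemma 6.1 applies.

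**Necessity.** Replace the algebra by its ring-indecomposable factor $A$ containing $B_d(a)$. Theorem A gives $J$ and $m$, with $\ell(w_J)=a$ by its part (3).

At $v=1$ write $\tilde m=\sum c_xb_x$. Here $x$ runs over the longest representatives of $W/W_J$, and $c_x\in\mathbb Z$ by unitriangularity. Each such $x$ has either $\mathbf a(x)>a$ or $x\sim_Lw_J$.

In the identity $[A]=\tilde m\tilde m^\flat/|W_J|$, compare the coefficients of the $b_z$ with $\mathbf a(z)=a$. By (6.1) this gives
$$\mathsf t_d=\sum_{x,y\sim_Lw_J}c_xc_y\,\mathsf t_x\mathsf t_{y^{-1}}.$$
Summing the coefficients of distinguished elements gives $\sum_{x\sim_Lw_J}c_x^2=1$. So exactly one $x$ contributes, and $\mathsf t_d=\mathsf t_x\mathsf t_{x^{-1}}$.

In type $A$, every two-sided cell contains some $w_J$, and its elements $\mathsf t_x$ multiply as matrix units. So the condition always holds. ∎

## 7. Proof of Theorem D

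Now $W$ is arbitrary and $|S|\ge2$. The construction imitates Alperin's relative syzygies in modular representation theory [Al].

Let $\mathcal I\subset\mathcal B$ consist of the sums of objects $B_w(k)$ with $w\ne e$. It is a two-sided tensor ideal, closed under duals. Put
$$E=\bigoplus_{s\in S}R\otimes_{R^s}R,\qquad \Omega=\ker(\pi:E\to R),$$
where $\pi$ is multiplication. Both $\pi$ and $\pi^*:R\to E^*$ split as maps of left modules and as maps of right modules. So $\Omega$ and $\Omega^*=\operatorname{coker}\pi^*$ are free on each side.

**Step 1: the algebras.** Let $I\in\mathcal I$. The maps $1_I\otimes\pi$ and $\pi\otimes1_I$ are split surjections of bimodules. For $I=B_s$ a section is $f\otimes g\mapsto f\otimes1\otimes g$. The general case follows because each $B_w$ with $w\ne e$ is a summand of a nonempty product of bimodules $B_s$.

Dually, $1_I\otimes\pi^*$ and $\pi^*\otimes1_I$ are split injections. Thus tensoring on either side with $\Omega$ or $\Omega^*$ preserves $\mathcal I$.

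The tensor product of the complexes $E\to R$ and $R\to E^*$ is
$$E\longrightarrow EE^*\oplus R\longrightarrow E^*.$$
Its only cohomology is $\Omega\Omega^*$, in the middle. The first map is split injective and the second is split surjective. Hence
$$\Omega\Omega^*\oplus E\oplus E^*\cong EE^*\oplus R.$$
Now use $B_sB_s\cong B_s(1)\oplus B_s(-1)$, and repeat the argument with the factors reversed. We obtain
$$\Omega\Omega^*\cong R\oplus\bigoplus_{s\ne t}B_{st}\cong\Omega^*\Omega.$$

By induction, each of $\Omega^k(\Omega^*)^k$ and $(\Omega^*)^k\Omega^k$ is the sum of $R$ and an object of $\mathcal I$. By Lemma 6.1,
$$A_k=\operatorname{End}_{-R}(\Omega^k)\qquad(k\ge0)$$
is a separable algebra in $\mathcal B$. As a ring it is a matrix algebra over $R$, so it is ring-indecomposable.

**Step 2: a Morita equivalence forces periodicity.** Suppose that $N\in\mathcal B$ is an invertible $(A_k,A_l)$-bimodule, with $j=l-k>0$. We show that
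$$\Omega^j\cong R(i)\oplus Y\quad\text{for some }i\in\mathbb Z,\ Y\in\mathcal I.\tag{7.1}$$

By Morita theory for rings, $N\cong\Omega^kT(\Omega^*)^l$ for an invertible graded $R$-bimodule $T$. So $T$ is a shift of $R_\sigma$ for a graded automorphism $\sigma$ of $R$. By Step 1, $T$ is a summand of $(\Omega^*)^kN\Omega^l$.

The bimodule $N$ is a sum of shifts of $R$ and an object of $\mathcal I$. So $(\Omega^*)^kN\Omega^l$ is a sum of shifts of $\Omega^j$ and an object of $\mathcal I$. No object of $\mathcal I$ has rank one. Hence $\Omega^j\cong R_\sigma(i)\oplus Y$ for some $i$ and $Y$.

For each $s\in S$, the bimodule $B_sR_\sigma$ then lies in $\mathcal I$. Its generic support $\{\sigma,s\sigma\}$ must contain $e$, as for every nonzero Soergel bimodule. Using two different $s$ gives $\sigma=e$. Finally $R\oplus Y(-i)$ is a summand of $\Omega^j(\Omega^*)^j$, so $Y\in\mathcal I$. This proves (7.1).

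**Step 3: periodicity is impossible.** Assume (7.1). Let $D$ be the cone of the inclusion $\Omega^j\to(E\to R)^{\otimes j}$. It is a bounded complex in $\mathcal B$.

For $I\in\mathcal I$, the map $I\Omega\to(IE\to I)$ is a homotopy equivalence, and $I\Omega\in\mathcal I$. Iterating shows that $B_sD$ is contractible for every $s$. Hence the element
$$h=[\Omega^j]-([E]-1)^j=\sum_wc_wH_w$$
of the Hecke algebra satisfies $b_sh=0$ for all $s$. This forces $c_w=(-v)^{\ell(w)}c_e$. Apply the character that kills all $b_w$ with $w\ne e$. We find that $c_e$ divides $v^i-(-1)^j$.

Multiplication by $\alpha_s$ on $R$ factors through a shift of $B_s$, so left multiplication by $\alpha_s$ on $D$ is null-homotopic. The cohomology of $\operatorname{Hom}^\bullet(D,R)$ is therefore a finitely generated module over $R/(\alpha_s,\alpha_t)$, for any two distinct $s,t\in S$.

By (S2), the alternating sum of its Hilbert series is $\pm c_e/(1-v^2)^{\dim\mathfrak h}$. So $(1-v^2)^2$ divides $c_e$. Then $v^i-(-1)^j$ vanishes to second order at $v=1$, which forces $i=0$.

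Thus there is a nonzero bimodule map $R\to\Omega^j\subset E^j$ of degree zero. But the degree zero part of each summand $R\otimes_{R^{s_1}}\cdots\otimes_{R^{s_j}}R$ of $E^j$ is spanned by $1\otimes\cdots\otimes1$, and this element does not commute with $\alpha_{s_1}$. This contradiction shows that the $A_k$ are pairwise Morita inequivalent in $\mathcal B$.

**Step 4: comparison with singular Soergel bimodules.** The object $R^\emptyset$ corresponds to $A_0$. For $J\ne\emptyset$, the object $R^J$ corresponds to a separable algebra $A'\in\mathcal I$. An algebra Morita equivalent to $A'$ has the form $N\otimes_{A'}N'$. This is a summand of $NA'N'$, so it lies in $\mathcal I$.

No $A_k$ lies in $\mathcal I$. So for $k\ge1$, the algebra $A_k$ is not equivalent to any $R^J$. It is not equivalent to a direct sum of several of them either, because its centre $R$ has no nontrivial idempotents. ∎
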